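\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Prob}{\operatorname{Prob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\title[Density in arbitrary divisor classes]{Density of quasismooth hypersurfaces\\ in arbitrary divisor classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

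\begin{abstract}
Let $Y$ be a quasismooth subscheme of a projective simplicial toric variety $X$ over a finite field. Lindner found an Euler product for the limiting density of hypersurfaces of class $D+kE$ having quasismooth intersection with $Y$, provided that $Y$ contains only finitely many singular points of $X$. We remove this hypothesis and show that the formula holds uniformly as the class moves deep into the ample cone in any manner. On every complete toric variety, we prove that points of bounded degree determine the density up to a small error, uniformly over the whole class group, and that for closed $Y$ the non-zero densities are bounded away from zero. The main tool is a Bertini theorem for arbitrary projective varieties over finite fields which is uniform in nef twists.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete toric variety over $\F_q$ and let $Y\subseteq X$ be a quasismooth subscheme (see Subsection~\ref{SS:qsm}). For a Weil divisor $D$ on $X$, put
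$$\delta(D):=\frac{\#\{f\in H^0(X,\OO_X(D))\mid Y\cap V(f)\text{ is quasismooth}\}}{\#H^0(X,\OO_X(D))}.$$

\begin{question}
Is $\delta(D)$ governed by local conditions, however $D$ varies in the class group?
\end{question}

For $X=\mathbb P^n$, Poonen \cite{Poonen} proved that $\delta(D)$ tends to $\zeta_Y(\dim Y+1)^{-1}$ as $\deg D\to\infty$. Now let $X$ be projective and simplicial, and let $E$ be an ample Cartier divisor. For a closed point $P\in Y$ and $k\gg0$, the sections of $\OO_X(D+kE)$ for which quasismoothness fails at $P$ form a subspace whose codimension $\nu_P(D)$ does not depend on $k$; see \cite[Remark~3.5]{Lindner}. Lindner \cite[Theorem~1.1]{Lindner} showed that
$$\lim_{k\to\infty}\delta(D+kE)=\prod_{P\in Y\text{ closed}}\bigl(1-q^{-\nu_P(D)}\bigr)$$
if $Y$ contains only finitely many singular points of $X$. Our first result needs neither this hypothesis nor the restriction to a ray.

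\begin{theorem}\label{T:main}
Let $X$ be a projective simplicial toric variety over $\F_q$, let $E$ be an ample Cartier divisor, and let $Y\subseteq X$ be an arbitrary quasismooth subscheme. Then
$$\lim_{k\to\infty}\ \sup_{D}\ \Bigl|\,\delta(D)-\prod_{P\in Y\text{ closed}}\bigl(1-q^{-\nu_P(D)}\bigr)\Bigr|=0,$$
where $D$ runs over all Weil divisors such that $D-kE$ is nef.
\end{theorem}

Near the boundary of the nef cone the conditions at different points are no longer independent, as Erman and Wood \cite{EW} observed for curves of bidegree $(2,k)$ in $\mathbb P^1\times\mathbb P^1$. Nevertheless, the question has a positive answer on the entire class group. Let $\delta_r(D)\ge\delta(D)$ be the proportion of sections $f$ such that $Y\cap V(f)$ is quasismooth at all closed points of degree at most $r$.

\begin{theorem}\label{T:all}
Let $X$ be a complete toric variety over $\F_q$, not necessarily simplicial or projective, and let $Y\subseteq X$ be a quasismooth subscheme.
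\begin{enumerate}[\normalfont(1)]
\item With $D$ running over all Weil divisors on $X$,
$$\lim_{r\to\infty}\ \sup_D\ \bigl(\delta_r(D)-\delta(D)\bigr)=0.$$
\item If $Y$ is closed, there is a constant $\eta>0$ such that every Weil divisor $D$ satisfies either $\delta(D)=0$ or $\delta(D)\ge\eta$.
\end{enumerate}
\end{theorem}

Both theorems are deduced from a result that involves no toric geometry. Call a section of a line bundle on a smooth scheme \emph{singular} at a closed point if it vanishes there to order at least two. Fix the following data over $\F_q$:
\begin{itemize}
\item a projective variety $B$ with an ample Cartier divisor $E$ and a coherent sheaf $\mathcal F$;
\item a smooth scheme $\widehat Y$ of finite type and an arbitrary morphism $\phi\colon\widehat Y\to B$;
\item a homomorphism from $\phi^*\mathcal F$ to a line bundle $\mathcal M$ on $\widehat Y$.
\end{itemize}
For a Cartier divisor $L$ on $B$, each $f\in H^0(B,\mathcal F(L))$ induces a section of $\mathcal M\otimes\phi^*\OO_B(L)$. We call $f$ \emph{bad} at a closed point $P\in B$ if this section is singular at some point over $P$. This depends only on the class of $f$ in $\mathcal F_P/\mm_P^2\mathcal F_P$, formed with any local trivialization of $\OO_B(L)$. Let $\mu_P$ be the proportion of classes that are not bad.

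\begin{theorem}\label{T:general}
Let $f\in H^0(B,\mathcal F(L))$ be uniformly distributed, and let $P$ run over the closed points of $B$.
\begin{enumerate}[\normalfont(1)]
\item We have
$$\lim_{k\to\infty}\ \sup_{L-kE\text{ nef}}\ \Bigl|\Prob(f\text{ is nowhere bad})-\prod_P\mu_P\Bigr|=0.$$
\item If $\sum_P(1-\mu_P)<\infty$, there is an integer $k_0$ such that
$$\lim_{r\to\infty}\ \sup_{L-k_0E\text{ nef}}\Prob(f\text{ is bad somewhere, but at no point of degree}\le r)=0.$$
\item If $\sum_P(1-\mu_P)=\infty$, there is an integer $k_0$ such that, whenever $L-k_0E$ is nef, a general element of $H^0(B,\mathcal F(L))\otimes\Fbar$ is bad somewhere.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item If $\widehat Y\subseteq B$ is a smooth subscheme of pure dimension $m$, with $\mathcal F=\OO_B$ and $\mathcal M=\phi^*\mathcal F$, then $\prod_P\mu_P=\zeta_{\widehat Y}(m+1)^{-1}$. So Poonen's formula holds uniformly for all sufficiently ample divisors on any projective variety. For the multiples of one ample divisor, see \cite{Poonen} and \cite[Theorem~A.1]{Wang}.
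\item Products over the fibers of a morphism were introduced by Erman and Wood \cite[Theorem~1.1]{EW}, who add growing multiples of a globally generated divisor to a fixed, sufficiently ample one. Bertucci \cite{Bertucci} treats linear conditions on first-order Taylor expansions on $\mathbb P^n$. Bilu and Howe \cite{BH} treat constructible Taylor conditions on coherent sheaves in the Grothendieck ring, and we adopt their viewpoint in Subsection~\ref{SS:local}. In all these theorems the limit is taken along a ray.
\item According to \cite[Remark~1.2(5)]{Lindner}, Lindner's theorem may fail without its hypothesis on $Y$. In the example given there, the density is zero although all $\nu_P(D)$ are positive. However, the product diverges to zero, so the formula itself remains valid.
\item Theorem~\ref{T:general} applies to non-simplicial projective toric varieties. It also applies to line bundles on smooth connected proper Deligne--Mumford stacks with projective coarse space $B$, tame or not: take for $\widehat Y$ an atlas and for $\mathcal F$ the direct image of the line bundle.
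\item Theorem~\ref{T:all}(1) fails on abelian surfaces, even for ample divisors (Example~\ref{E:abelian}). In particular, one cannot take $k_0=0$ in Theorem~\ref{T:general}(2). Our proof of Theorem~\ref{T:all} gives no explicit rate and no explicit $\eta$.
\end{enumerate}
\end{remark}

We use Poonen's closed point sieve and his device of adding $p$-th powers. The difficulty lies in the points of high degree. Poonen bounds their contribution by a B\'ezout number times a probability that is exponentially small in $k$. When $L-kE$ is an arbitrary nef divisor, the B\'ezout number is not bounded in terms of $k$. We therefore sort the closed points by the number $h$ of conditions they impose on a fixed fraction of $L$. The key fact is that the points imposing at most $h$ conditions lie on $q^{O(h)}$ subvarieties of degree at most $h$, uniformly in $L$. B\'ezout's theorem is then applied on these subvarieties only.

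Section~\ref{S:toric} contains the toric preliminaries, and Section~\ref{S:sections} the covering statement just described. The three theorems are proved in Section~\ref{S:sieve}. Examples and a consequence for the existence of quasismooth hypersurfaces follow in Section~\ref{S:applications}.

\section{Facts on toric varieties}\label{S:toric}

The ground field is $\F_q$, of characteristic $p$. Varieties are integral, subschemes are locally closed, and toric varieties are normal and split. Let $X$ be a complete toric variety.

\subsection{The quotient construction (\cite[Chapter~5]{CLS})}
The homogeneous coordinate ring $S=\F_q[x_1,\dots,x_d]$ is graded by the finitely generated group $\Cl(X)$, and $S_{[D]}\cong H^0(X,\OO_X(D))$. The grading defines an action of the diagonalizable group scheme $G$ with character group $\Cl(X)$ on $\mathbb A^d$. There are a $G$-stable open subset $\widehat X\subseteq\mathbb A^d$ and a good quotient $\pi\colon\widehat X\to X$. The sheaf $\OO_X(D)$ is the summand of degree $[D]$ of $\pi_*\OO_{\widehat X}$. If $X$ is simplicial, then the geometric fibers of $\pi$ are orbits and $\Pic(X)$ has finite index in $\Cl(X)$.

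\subsection{Quasismoothness}\label{SS:qsm}
A subscheme $Y\subseteq X$ is \emph{quasismooth} if $\widehat Y:=\pi^{-1}(Y)$ is smooth. We only use that $\widehat Y$ is a smooth $G$-stable subscheme with this underlying set, so one may equally work with the cone given by a homogeneous ideal of $Y$. For homogeneous $f\in S$, we call $Y\cap V(f)$ \emph{quasismooth at} $P\in Y$ if $f|_{\widehat Y}$ is singular at no point over $P$. Thus the intersection is required to have the expected dimension, as in \cite{Poonen} and \cite[Lemma~2.3]{Lindner}.

\begin{lemma}\label{L:qsm}
Let $\alpha\in\Cl(X)$.
\begin{enumerate}[\normalfont(1)]
\item If $X$ is simplicial and $f\in S_\alpha$, then $f|_{\widehat Y}$ is singular at all or at none of the points over a given closed point of $Y$.
\item If $Y$ is closed, the $f\in S_\alpha\otimes\Fbar$ that are singular somewhere on $\widehat Y$ form a Zariski closed set.
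\end{enumerate}
\end{lemma}
\begin{proof}
Over $\Fbar$, the pairs $(f,Q)$ with $f|_{\widehat Y}$ singular at $Q$ form a closed subset of $S_\alpha\times\widehat Y$. It is stable under the Galois group and under the action of $G$ on the second factor, which gives (1). In case (2), its image under the good quotient $\mathrm{id}\times\pi$ is closed in $S_\alpha\times X$, and $X$ is complete.
\end{proof}

\subsection{Sequences of divisor classes}
A product of subspaces of a ring means the span of the products. The next lemma is based on the chamber structure underlying the secondary fan \cite[Chapter~14]{CLS}.

\begin{lemma}\label{L:sequence}
Let $(\alpha_j)$ be a sequence in $\Cl(X)$ with $S_{\alpha_j}\ne0$. After passing to a subsequence, there are classes $\beta,\varepsilon_1,\dots,\varepsilon_s$, with $s\ge0$, and integers $k_{ij}\ge0$ with $\lim_j k_{ij}=\infty$ for each $i$, such that
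$$\alpha_j=\beta+\sum_i k_{ij}\varepsilon_i\qquad\text{and}\qquad S_{\alpha_j}=S_\beta\cdot S_{\varepsilon_1}^{k_{1j}}\cdots S_{\varepsilon_s}^{k_{sj}}.$$
\end{lemma}
\begin{proof}
Let $w\colon\mathbb R^d\to\Cl(X)_{\mathbb R}$ be the degree map. As $X$ is complete, $\Delta_j:=\mathbb R^d_{\ge0}\cap w^{-1}(\alpha_j)$ is a non-empty polytope. Let $\mathcal I$ be the set of $I\subseteq\{1,\dots,d\}$ such that $w$ is injective on $\mathbb R^I$ and $\alpha_j\in w(\mathbb R^I_{\ge0})$. It contains the support of every vertex of $\Delta_j$, and we may assume that it does not depend on $j$.

Choose classes $\varepsilon_i$ generating the rational polyhedral cone $\bigcap_{I\in\mathcal I}w(\mathbb R^I_{\ge0})$. After replacing them by multiples, we find $m_{iI}\in\mathbb Z_{\ge0}^I$ with $\deg x^{m_{iI}}=\varepsilon_i$ for all $i$ and all $I\in\mathcal I$. Write $\alpha_j=\sum_i c_{ij}\varepsilon_i$ in $\Cl(X)_{\mathbb R}$ with $c_{ij}\ge0$. A vertex of $\Delta_j$ with support $I$ equals $\sum_i c_{ij}m_{iI}$. So each monomial $x^u\in S_{\alpha_j}$ satisfies
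$$u=\sum_{i,I}\lambda_Ic_{ij}m_{iI}\qquad\text{with }\lambda_I\ge0,\quad\sum_I\lambda_I=1.$$
Put $k_{ij}:=\max(0,\lfloor c_{ij}\rfloor-2^d)$ and $\beta_j:=\alpha_j-\sum_ik_{ij}\varepsilon_i$. Since $\sum_I\lfloor\lambda_Ic_{ij}\rfloor\ge k_{ij}$, we get $x^u\in S_{\beta_j}\prod_iS_{\varepsilon_i}^{k_{ij}}$. The $\beta_j$ are bounded in $\Cl(X)_{\mathbb R}$, hence finite in number. Along a subsequence, $\beta_j$ is constant and each $k_{ij}$ is constant or tends to infinity. Absorb the constant terms into $\beta$.
\end{proof}

\section{Sections restricted to closed points}\label{S:sections}

Let $B$ be a projective variety of dimension $n\ge1$ with an ample Cartier divisor $E$. We abbreviate $H^i(B,\OO_B(L))$ to $H^i(B,L)$.

\subsection{Uniform vanishing}
Call a Cartier divisor $L$ \emph{$k$-positive} if $L-kE$ is nef. Fujita's theorem (\cite{Fujita}, \cite[Theorem~1.5]{Keeler}) states that for each coherent sheaf $\mathcal G$ there is a $k$ with $H^i(B,\mathcal G(L))=0$ for all $i\ge1$ and all $k$-positive $L$. By Castelnuovo--Mumford regularity, all $k$-positive divisors are globally generated once $k$ is large. Hence for large $k$ every $k$-positive divisor $H$ is \emph{admissible}, by which we mean that $H$ is very ample and $H^i(B,tH)=0$ for all $i,t\ge1$.

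For the rest of this section, let $H$ be admissible. If $V\subseteq B$ is locally closed, $\deg_HV$ denotes the sum of the $H$-degrees of all irreducible components of its reduced closure. If $V$ is closed, $I_V(t)\subseteq H^0(B,tH)$ is the space of sections vanishing on the set $V$, and $h_V(t)$ is its codimension. For a closed point $P$, the function $h_P$ is non-decreasing and $1\le h_P(t)\le\deg P$.

\subsection{Lower bounds for $h_V$}
On projective space, the following interpolation bound is a weak form of a theorem of Chardin and Philippon \cite{CP}. What matters here is that it is uniform in $H$.

\begin{lemma}\label{L:interpolation}
Let $t\ge1$, and let $V$ be a union of $j$-dimensional irreducible components of the zero set of a subspace $I\subseteq H^0(B,tH)$. Then $\deg_HV\le h_V((n+1)t)$.
\end{lemma}
\begin{proof}
We may extend scalars to $\Fbar$. Take general $s_1,\dots,s_{n-j}\in I$. Each component of their common zero set lies in the zero set of $I$ or has dimension at most $j$. So the components of $V$ are among these components. General $s_{n-j+1},\dots,s_n\in H^0(B,H)$ cut $V$ in a set $\Gamma$ of $\deg_HV$ points lying on none of the other components. The points of $\Gamma$ are therefore isolated in the scheme $\Sigma:=V(s_1,\dots,s_n)$.

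Put $t':=(n+1)t$. Let $\mathcal K$ be the Koszul complex of $s_1,\dots,s_n$, placed in degrees $-n,\dots,0$ and twisted by $t'H$. It is exact outside $\Sigma$. Its terms are sums of sheaves $\OO_B(uH)$ with $u\ge1$, which have no higher cohomology. Hence the natural map $H^0(B,t'H)\to\mathbb H^0(B,\mathcal K)$ is surjective.

Choose an affine open set $U$ with $U\cap\Sigma=\Gamma$ as sets. Then $\mathcal K$ is exact on $U\setminus\Gamma$. By the Mayer--Vietoris sequence for $B=U\cup(B\setminus\Gamma)$, the restriction
$$\mathbb H^0(B,\mathcal K)\to\mathbb H^0(U,\mathcal K)=H^0(U\cap\Sigma,\OO_\Sigma(t'H))$$
is surjective too. Thus $h_V(t')\ge h_\Gamma(t')=\#\Gamma$.
\end{proof}

Next we use the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}: if $W_1,W_2$ are non-zero $\F_q$-subspaces of a finite extension field and $F$ is the subfield stabilizing $W_1W_2$, then
$$\dim W_1W_2\ge\dim W_1+\dim W_2-\dim F.$$
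For its application to powers of a subspace, compare \cite[\S9]{EL}.

\begin{lemma}\label{L:growth}
For every closed point $P\in B$ and all integers $t,\tau\ge1$,
$$h_P(\tau t)\ge\min\bigl(\deg P,\ \tau h_P(t)/2\bigr).$$
\end{lemma}
\begin{proof}
Trivialize $\OO_B(H)$ at $P$ by a global section, and let $W\subseteq\kappa(P)$ be the image of $H^0(B,tH)$. Then $1\in W$, the space $W$ generates the field $\kappa(P)$, and $h_P(\tau t)\ge\dim W^\tau$. Suppose that $W^\tau\ne\kappa(P)$ and let $0\le i<\tau$. The stabilizer $F$ of $W^{i+1}$ is a proper subfield, so $W\not\subseteq F$ and $\dim FW\ge2\dim F$. As $W^{i+1}=W^i\cdot FW$, we obtain
$$\dim W^{i+1}-\dim W^i\ge\dim FW-\dim F\ge\tfrac12\dim W.$$
Now sum over $i$.
\end{proof}

\subsection{Points imposing few conditions}
Put $b:=(n+1)^{n+1}$.

\begin{proposition}\label{P:cover}
There is an integer $c\ge1$, depending only on $B$, with the following property. For every admissible $H$ and every integer $h\ge1$, the closed points $P$ with $h_P(b)\le h$ are covered by at most $q^{ch}$ closed subvarieties $V\subseteq B$ with $\deg_HV\le h$.
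\end{proposition}

We need two estimates which do not depend on the dimension of the ambient space \cite[Lemma~2.1 and Theorem~7.1]{CM}. An affine algebraic set of dimension $j$ and degree at most $h$ over $\F_{q^e}$ has at most $hq^{ej}$ rational points. If it is geometrically irreducible, $j\ge1$ and $q^e>2(j+1)h^2$, then it has at least
\begin{equation}\label{Eq:CM}
q^{ej}\bigl(1-h^2q^{-e/2}-5h^{13/3}q^{-e}\bigr)
\end{equation}
rational points.

\begin{proof}[Proof of Proposition~\ref{P:cover}]
For $t\in\{1,n+1,\dots,(n+1)^n\}$ put $t':=(n+1)t\le b$. Let $\mathcal V_t$ be the set of closed subvarieties $V$ such that $h_V(t')\le h$ and $V$ is an irreducible component of the zero set of $I_V(t)$. They have degree at most $h$ by Lemma~\ref{L:interpolation}.

We show that these varieties cover the points in question, using a pigeonhole argument familiar from zero estimates \cite{Philippon}. Let $h_P(b)\le h$, and let $\Sigma_i$ be the zero set of $I_P((n+1)^i)$. Then $\Sigma_0\supseteq\dots\supseteq\Sigma_{n+1}\ni P$, so $\dim_P\Sigma_i=\dim_P\Sigma_{i+1}$ for some $i\le n$. A component $V\ni P$ of $\Sigma_{i+1}$ of this dimension is also a component of $\Sigma_i$. For $t=(n+1)^i$, the inclusions $P\in V\subseteq\Sigma_{i+1}\subseteq\Sigma_i$ give $I_V(t)=I_P(t)$ and $I_V(t')=I_P(t')$. Hence $V\in\mathcal V_t$.

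It remains to count $\mathcal V_t$. The space $I_V(t')$ determines $I_V(t)=\{s\mid s^{n+1}\in I_V(t')\}$. So the members of $\mathcal V_t$ with given $I_V(t')$ and given dimension are components of one zero set. Their union has the same space $I_V(t')$, and hence has degree at most $h$ by Lemma~\ref{L:interpolation}. Thus each space $I_V(t')$ arises from at most $(n+1)h$ members.

We claim that $I_V(t')=I_Q(t')$ for some closed point $Q\in V$ of degree at most $(c_1+1)h$, where $c_1$ depends only on $n$. This is clear if $j:=\dim V$ is zero. Otherwise, $V$ has $g\le h$ geometric components, which are conjugate and defined over $\F_{q^g}$. Let $V'$ be a non-empty standard affine chart of one of them in the embedding by $|H|$. Let $e$ be a multiple of $g$ with $c_1h\le e\le(c_1+1)h$. There are fewer than $q^h$ non-zero elements in $H^0(B,t'H)/I_V(t')$. None vanishes identically on $V'$, so each has at most $bhq^{e(j-1)}$ zeros in $V'(\F_{q^e})$. Choose $c_1$ so large that, for all $h\ge1$ and $e\ge c_1h$,
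$$q^e>2(n+1)h^2\qquad\text{and}\qquad h^2q^{-e/2}+\bigl(5h^{13/3}+bhq^h\bigr)q^{-e}<1.$$
By \eqref{Eq:CM}, some point of $V'(\F_{q^e})$ is a zero of none of these elements. This proves the claim.

The variety $B$ has at most $q^{c_2h}$ closed points of degree at most $(c_1+1)h$, with $c_2$ depending only on $B$. Altogether $\sum_t\#\mathcal V_t\le(n+1)^2hq^{c_2h}\le q^{ch}$ for a suitable $c$.
\end{proof}

\section{Sieving closed points}\label{S:sieve}

We work in the setting of Theorem~\ref{T:general}. That theorem is trivial if $B$ is a point, so let $n=\dim B\ge1$. Constants, including those implied by $O(\cdot)$, never depend on $L$ or $f$.

\subsection{Low degree points}

\begin{lemma}[Low degree points]\label{L:low}
For every $r$ there is a $k$ such that, for all $k$-positive $L$,
$$\Prob(f\text{ is bad at no point of degree}\le r)=\prod_{\deg P\le r}\mu_P.$$
\end{lemma}
\begin{proof}
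Apply Fujita's theorem to the kernel of $\mathcal F\to\bigoplus_{\deg P\le r}\mathcal F_P/\mm_P^2\mathcal F_P$. It shows that $H^0(B,\mathcal F(L))$ maps onto the direct sum, so the classes of $f$ are independent and uniformly distributed.
\end{proof}

\subsection{The local factors}\label{SS:local}
Choose a surjection $\OO_B(-tE)^a\to\mathcal F$. By Fujita's theorem, its twists by $k$-positive divisors are surjective on global sections for large $k$. Since linear surjections preserve uniform distributions, we may replace $\mathcal F$ by $\OO_B(-tE)^a$ without changing the $\mu_P$ or the probabilities. After shifting $L$ and twisting $\mathcal M$, \emph{we assume that $\mathcal F=\OO_B^a$}. Thus $f=(f_1,\dots,f_a)$ induces the section $\sum_j\phi^*(f_j)v_j$, with fixed $v_j\in H^0(\widehat Y,\mathcal M)$.

The group $\Pic(B)$ is finitely generated, because the N\'eron--Severi group is \cite[Exp.~XIII, Th\'eor\`eme~5.1]{SGA6} and $\Pic^0$ has finitely many $\F_q$-points. Let $\overline Z\subseteq B$ be a closed subvariety of dimension $m\ge1$. Choose effective very ample divisors $A_1,\dots,A_\rho$ which generate $\Pic(B)$ and do not contain $\overline Z$. Put $A:=\sum_iA_i$ and $U:=B\setminus A$. When working on $U$, we represent the class of $L$ by a divisor $\sum_i\ell_iA_i$ with $\ell_i\in\mathbb Z$, so that $H^0(B,L)\subseteq\OO(U)$.

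Choose a non-empty principal open subset $Z$ of the affine variety $\overline Z\cap U$ such that $\Omega_B|_Z$ is free with a basis $dz_1,\dots,dz_l$, where $z_i\in\OO(U)$. Put $z_0:=1$. For $g\in\OO(U)$, define $\partial_0g,\dots,\partial_lg\in\OO(Z)$ by
$$dg|_Z=\sum_{i=1}^l(\partial_ig)\,dz_i,\qquad g|_Z=\sum_{i=0}^l(\partial_ig)\,z_i.$$
For a closed point $P\in Z$, the $\kappa(P)$-algebra $\OO_{B,P}/\mm_P^2$ has basis $z_0,\dots,z_l$, and the values $\partial_ig(P)$ are the coordinates of $g$. Set $R:=a(l+1)$ and
$$y(f):=(\partial_if_j)_{i,j}\in\OO(Z)^R.$$

The pairs $(Q,y)\in\phi^{-1}(Z)\times\mathbb A^R$ such that $\sum_{i,j}y_{ij}\phi^*(z_i)v_j$ is singular at $Q$ form a closed set. Its image $\mathcal C\subseteq Z\times\mathbb A^R$ is constructible, and it is a \emph{cone}, that is, stable under scaling $y$. By construction,
$$f\text{ is bad at }P\in Z\quad\Longleftrightarrow\quad(P,y(f)(P))\in\mathcal C,$$
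and likewise over $\Fbar$. In particular $1-\mu_P=q^{-R\deg P}\,\#\mathcal C_P(\kappa(P))$.

After shrinking $Z$, either $\mathcal C$ is empty, or all fibers over $Z$ of its closure $\overline{\mathcal C}\subseteq Z\times\mathbb A^R$ have the same dimension $R-\gamma$. In the second case we call $Z$ a \emph{stratum of type} $(m,\gamma)$; then $\dim\mathcal C=m+R-\gamma$. By Noetherian induction, finitely many strata contain all but finitely many of the points with $\mu_P<1$. We fix such a collection.

\begin{lemma}\label{L:local}
Let $Z$ be a stratum of type $(m,\gamma)$.
\begin{enumerate}[\normalfont(1)]
\item The sum $\sum_{P\in Z}(1-\mu_P)$ is finite if and only if $\gamma>m$.
\item Suppose that $\gamma\le m$. If $k$ is large and $L$ is $k$-positive, then a general element of $H^0(B,L)^a\otimes\Fbar$ is bad at some point of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The fibers of $\overline{\mathcal C}$ have bounded degree, so $1-\mu_P=O(q^{-\gamma\deg P})$. As $\#Z(\F_{q^e})=O(q^{em})$, the sum converges if $\gamma>m$. Conversely, the Lang--Weil estimate \cite{LW} gives $\#\mathcal C(\F_{q^e})\ge\frac12q^{e(m+R-\gamma)}$ for all large multiples $e$ of some integer. Only $O(q^{e(m/2+R-\gamma)})$ of these points lie over points of $Z$ of degree less than $e$. For such $e$, large enough,
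$$\sum_{P\in Z,\ \deg P=e}(1-\mu_P)\ge\frac{q^{e(m-\gamma)}}{3e}.$$
So the sum diverges if $\gamma\le m$.

(2) We work over $\Fbar$ and let $N:=\dim H^0(B,L)^a$. For large $k$, the divisor $L-3A$ is globally generated, so $L$ separates the first-order neighborhoods of any two points. Hence $f\mapsto(y(f)(x),y(f)(x'))$ maps onto $\mathbb A^{2R}$ for all $x\ne x'$ in $Z$. It follows that the constructible sets
$$J_1:=\{(f,x)\mid f\text{ is bad at }x\},\qquad J_2:=\{(f,x,x')\mid x\ne x',\ f\text{ is bad at }x\text{ and }x'\},$$
where $x,x'\in Z$, satisfy $\dim J_1=N+m-\gamma$ and $\dim J_2\le N+2(m-\gamma)$. Take an irreducible locally closed $J\subseteq J_1$ of maximal dimension, and suppose that its projection to the first factor has codimension $e\ge1$. Then the non-empty fibers of this projection have dimension at least $m-\gamma+e\ge1$. Pairs of distinct points in a common fiber give $\dim J_2\ge N+2(m-\gamma)+e$, a contradiction. So the projection is dominant.
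\end{proof}

\subsection{Medium degree points}
In this subsection and the next, $Z$ is a stratum with $\gamma>m$. With $b$ and $c$ as in Proposition~\ref{P:cover}, put $K:=2(c+2)b$. Choose $c_0\ge0$ with $z_0,\dots,z_l\in H^0(B,c_0A)$. To $L=\sum_i\ell_iA_i$ we attach the divisor
$$H:=\sum_i\Bigl\lfloor\frac{\ell_i-c_0}{pK}\Bigr\rfloor A_i.$$
Then $L=pKH+\sum_i\theta_iA_i$ with $c_0\le\theta_i<c_0+pK$. There are only finitely many possible remainders $\sum_i\theta_iA_i$. So we can fix $k_0$ such that, for every $k_0$-positive $L$,
\begin{equation}\label{Eq:H}
H\text{ is admissible},\qquad H-A\text{ is nef},\qquad(pK+1)H-L\text{ is nef}.
\end{equation}
From now on $L$ is $k_0$-positive and $h_P$ refers to this $H$. We say that a closed point $P\in Z$ has \emph{medium degree} if $\deg P\le(c+2)h_P(b)$, and \emph{high degree} otherwise. By Lemma~\ref{L:growth},
\begin{equation}\label{Eq:K}
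h_P(K)=\deg P\ \text{ in medium degree},\qquad h_P(K)\ge(c+2)h_P(b)\ \text{ in high degree}.
\end{equation}

Following \cite[Lemma~2.6]{Poonen}, choose $f^0\in H^0(B,L)^a$ and $u_{ij}\in H^0(B,KH)$ uniformly and independently, and set $f_j:=f_j^0+\sum_{i=0}^lz_iu_{ij}^p$. Since $pKH+c_0A\le L$, the tuple $f$ is uniformly distributed in $H^0(B,L)^a$. Moreover
$$\partial_if_j=\partial_if_j^0+u_{ij}^p\qquad(0\le i\le l,\ 1\le j\le a).$$
As Frobenius is injective on $\kappa(P)$, we obtain:
\begin{enumerate}
\item[$(*)$] Given $f^0$, the $R$ entries of $y(f)$ are independent random functions on $Z$. The value of each at a closed point $P$ is uniformly distributed on a set of $q^{h_P(K)}$ elements.
\end{enumerate}

\begin{lemma}[Medium degree points]\label{L:medium}
The probability that $f$ is bad at some point $P\in Z$ of medium degree with $\deg P>r$ is at most $\sum_{P\in Z,\,\deg P>r}(1-\mu_P)$.
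\end{lemma}
\begin{proof}
If $P$ has medium degree, then $y(f)(P)$ is uniformly distributed in $\kappa(P)^R$ by $(*)$ and \eqref{Eq:K}. So $f$ is bad at $P$ with probability $1-\mu_P$.
\end{proof}

\subsection{High degree points}

\begin{lemma}[High degree points]\label{L:high}
For every $\epsilon>0$ there is an $r$ such that, for all $k_0$-positive $L$,
$$\Prob(f\text{ is bad at a high degree point of }Z,\text{ but at no point of degree}\le r)<\epsilon.$$
\end{lemma}
\begin{proof}
There are four steps. The first two provide equations for the bad locus and control their degrees. The third treats the points where $h_P(b)$ is large, and the fourth those where it is small.

\begin{step}
A B\'ezout bound.
\end{step}
Let $F\in\OO(Z)[y]$ be a fixed polynomial, homogeneous in $y$. We claim that, for all closed subsets $V\subseteq B$ and $W\subseteq Z$,
\begin{equation}\label{Eq:Bezout}
\deg_H(V\cap Z)=O(\deg_HV),\qquad\deg_H\bigl(W\cap\{F(y(f))=0\}\bigr)=O(\deg_HW).
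\end{equation}
Suppose that $N$ is a Cartier divisor with $CH-N$ nef, where $C\ge1$. Then $N\cdot H^{j-1}\cdot V'\le C\,H^j\cdot V'$ for each subvariety $V'$ of dimension $j\ge1$. So cutting a closed set with a section of $\OO(N)$ multiplies its degree by at most $C$. The first bound follows, because $\overline Z$ is cut out by finitely many sections of a fixed multiple of $A$, and $H-A$ is nef.

For the second bound, note that $\overline Z\setminus Z$ is the support of an effective Cartier divisor $\Theta\ge A|_{\overline Z}$ on $\overline Z$. Locally on $B$, any $g\in H^0(B,L)$ is of the form $g'\prod_i\sigma_i^{-\ell_i}$, where $g'$ is regular and $\sigma_i$ is an equation of $A_i$. By the Leibniz rule, $\prod_i\sigma_i^{\ell_i+1}\,dg$ extends locally to a section of $\Omega_B$. The coordinate maps $\Omega_B|_Z\to\OO_Z$ extend to maps $\Omega_B|_{\overline Z}\to\OO_{\overline Z}(C_1\Theta)$ for some $C_1$, and the $z_i$ and the coefficients of $F$ have poles bounded by a fixed multiple of $\Theta$. Hence $\partial_ig\in H^0(\overline Z,L+C_2\Theta)$ for all $i$. As $F$ is homogeneous, $F(y(f))$ is a section of $N:=(\deg F)L+C_3\Theta$ on $\overline Z$. By \eqref{Eq:H} and the ampleness of $A$, the divisor $CH-N$ is nef on $\overline Z$ for a constant $C$. This proves \eqref{Eq:Bezout}.

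\begin{step}
Equations in separate variables.
\end{step}
We eliminate variables as in Ekedahl's sieve \cite{Ekedahl}. We claim that $\overline{\mathcal C}$ is covered by finitely many sets which, after renaming the coordinates of $\mathbb A^R$ as $(y_0,\dots,y_m,y')$, have the form
\begin{equation}\label{Eq:piece}
\{F_0=\dots=F_m=0,\ \lambda_0\cdots\lambda_m\ne0\}.
\end{equation}
Here $F_i\in\OO(Z)[y',y_i]$ is homogeneous, and $\lambda_i\in\OO(Z)[y']$ is its leading coefficient as a polynomial in $y_i$.

Consider an irreducible closed cone in $\overline{\mathcal C}$, with homogeneous prime ideal $\mathfrak p\subseteq\OO(Z)[y]$. Its fibers over $Z$ have dimension at most $R-m-1$. So we can name the coordinates in such a way that, modulo $\mathfrak p$, each of $y_0,\dots,y_m$ is algebraic over the image of $\OO(Z)[y']$. Take a relation for $y_i$ whose coefficients are not all in $\mathfrak p$, pass to a homogeneous part with the same property, and delete the terms whose coefficients lie in $\mathfrak p$. This gives $F_i\in\mathfrak p$ with $\lambda_i\notin\mathfrak p$. The part of the cone not covered by \eqref{Eq:piece} is a smaller closed cone, so the claim follows by Noetherian induction.

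\begin{step}
The probability that $f$ is bad at some high degree point $P\in Z$ with $h_P(b)=h$ is $O(q^{-h})$, uniformly in $h\ge1$.
\end{step}
Fix one of the varieties $V$ given by Proposition~\ref{P:cover} and one of the sets \eqref{Eq:piece}. Condition on $f^0$ and on $y'(f)$. This determines the set $\Omega$ of high degree points $P\in V\cap Z$ with $h_P(b)=h$ at which no $\lambda_i(y'(f))$ vanishes. Put
$$W_0:=V\cap Z,\qquad W_{i+1}:=W_i\cap\{F_i(y(f))=0\}\quad(0\le i\le m).$$
We have to bound the probability that $W_{m+1}$ meets $\Omega$.

Reveal $y_0(f),\dots,y_m(f)$ one at a time. The set $W_i$ is known before $y_i(f)$ is revealed, and it has $O(h)$ irreducible components by \eqref{Eq:Bezout}. On each component that meets $\Omega$, pick one point of $\Omega$. At such a point $F_i$ becomes a non-zero polynomial in $y_i$. By $(*)$ and \eqref{Eq:K}, the function $F_i(y(f))$ vanishes there with probability at most $(\deg F_i)\,q^{-(c+2)h}$.

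Thus, outside an event of probability $O(hq^{-(c+2)h})$, no $F_i(y(f))$ vanishes identically on a component of $W_i$ that meets $\Omega$. In that case, by induction, every component of $W_i$ meeting $\Omega$ has dimension at most $m-i$, and so $W_{m+1}\cap\Omega=\emptyset$. Summing over the at most $q^{ch}$ varieties $V$ and the finitely many sets \eqref{Eq:piece} gives the bound $O(hq^{-2h})=O(q^{-h})$.

\begin{step}
For every $h_0$ there is an $r$, independent of $L$ and $f$, such that if $f$ is bad at a point $P\in Z$ with $h_P(b)\le h_0$, then $f$ is bad at a point of degree at most $r$.
\end{step}
By Proposition~\ref{P:cover}, the point $P$ lies on a closed subvariety $V$ with $\deg_HV\le h_0$. Write the constructible cone $\mathcal C$, once and for all, as a finite union of sets $\{G_1=\dots=G_s=0,\ G_0\ne0\}$ with homogeneous $G_i\in\OO(Z)[y]$. Take one that contains $(P,y(f)(P))$ and put
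$$W:=V\cap Z\cap\{G_1(y(f))=\dots=G_s(y(f))=0\},\qquad W':=W\cap\{G_0(y(f))=0\}.$$
Then $P\in W\setminus W'$, and $f$ is bad at every closed point of $W\setminus W'$. By \eqref{Eq:Bezout}, the closed subsets $W$ and $W'$ of $Z$ have $H$-degree $O(h_0)$. Since $H-A$ is nef, they also have degree $O(h_0)$ in the fixed embedding given by $|A|$. A projective space over $\F_q$ has only finitely many subvarieties of bounded degree, as these are cut out set-theoretically by forms of bounded degree. So $W\setminus W'$ belongs to a finite list of non-empty locally closed sets, independent of $L$ and $f$. Choose a closed point on each, and let $r$ be the largest of their degrees.

\medskip
To finish the proof, choose $h_0$ so that the bounds of Step~3 for $h>h_0$ add up to less than $\epsilon$, and take $r$ from Step~4.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{T:general}]
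Suppose that $\sum_P(1-\mu_P)=\infty$. By Lemma~\ref{L:local}, some stratum has $\gamma\le m$, and (3) holds. Moreover $\prod_P\mu_P=0$, so Lemma~\ref{L:low} gives (1) as $r\to\infty$.

Otherwise every stratum has $\gamma>m$. Once $r$ is large, each point of degree greater than $r$ with $\mu_P<1$ lies in one of the finitely many strata. Hence Lemmas~\ref{L:medium} and~\ref{L:high} give (2), with the largest of the integers $k_0$ attached to the strata. Part (1) follows from (2) and Lemma~\ref{L:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $\Cl(X)/\Pic(X)$ is finite, we may assume that $D=D_0+L$ with $D_0$ fixed and $L$ Cartier. Choose $k_1$ with $k_1E-D_0$ nef. If $D-kE$ is nef, then $L$ is $(k-k_1)$-positive. Apply Theorem~\ref{T:general}(1) with $B=X$, $\phi=\pi|_{\widehat Y}$, $\mathcal F=\OO_X(D_0)$ and the natural map $\phi^*\mathcal F\to\OO_{\widehat Y}$. The section induced by $f\in S_{[D]}$ is $f|_{\widehat Y}$, so the probability in that theorem is $\delta(D)$.

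For $P\notin Y$ we have $\mu_P=1$. For $P\in Y$ and $k\gg0$, the space $S_{[D+kE]}$ maps onto $\mathcal F_P/\mm_P^2\mathcal F_P$. The sections bad at $P$ form a subspace by Lemma~\ref{L:qsm}(1), and its codimension is $\nu_P(D)$ by definition. Thus $\mu_P=1-q^{-\nu_P(D)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
We may assume $Y\ne\emptyset$. If (1) fails, then, as $\delta_r$ decreases with $r$, there are $\epsilon>0$ and classes $\alpha_j$ with
\begin{equation}\label{Eq:fail1}
\liminf_{j\to\infty}\bigl(\delta_r(\alpha_j)-\delta(\alpha_j)\bigr)\ge\epsilon\quad\text{for every }r.
\end{equation}
If (2) fails, then $Y$ is closed and there are classes $\alpha_j$ with
\begin{equation}\label{Eq:fail2}
\delta(\alpha_j)>0\quad\text{and}\quad\delta(\alpha_j)\to0.
\end{equation}
Both properties pass to subsequences. Neither holds for a constant sequence, since each $S_\alpha$ is finite. Neither holds if there is a point of $\widehat Y$ at which all elements of $S_{\alpha_j}$ are singular for infinitely many $j$.

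So we may assume that $S_{\alpha_j}\ne0$ and that the sequence is as in Lemma~\ref{L:sequence}, with $s\ge1$. A common zero of some $S_{\varepsilon_i}$ on $\widehat Y$ would be a singular point of all elements of $S_{\alpha_j}$ once $k_{ij}\ge2$. Hence there is none, and bases of the spaces $S_{\varepsilon_i}$ define a morphism
$$\phi\colon\widehat Y\to B:=\mathbb P^{N_1}\times\dots\times\mathbb P^{N_s},\qquad N_i:=\dim S_{\varepsilon_i}-1.$$
Take $\mathcal F:=S_\beta\otimes\OO_B$ with the evaluation map $\phi^*\mathcal F\to\OO_{\widehat Y}$, and let $L_j$ have multidegree $(k_{1j},\dots,k_{sj})$. It is $(\min_ik_{ij})$-positive with respect to $\OO_B(1,\dots,1)$. The multiplication map
$$H^0(B,\mathcal F(L_j))=S_\beta\otimes\bigotimes_i\operatorname{Sym}^{k_{ij}}S_{\varepsilon_i}\to S_{\alpha_j}$$
is surjective, and the section induced on $\widehat Y$ by an element is the restriction of its image. Theorem~\ref{T:general}(1) therefore gives $\delta(\alpha_j)\to\prod_{P\in B}\mu_P$.

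Fix $r'$. There are finitely many bad classes at the points of $B$ of degree at most $r'$. For each of them choose a singular point in $\widehat Y$, and let $r$ bound the degrees of the chosen points. By Lemma~\ref{L:low},
$$\limsup_{j\to\infty}\delta_r(\alpha_j)\le\prod_{\deg P\le r'}\mu_P.$$
For large $r'$ this contradicts \eqref{Eq:fail1}, which proves (1).

In case \eqref{Eq:fail2} we have $\prod_P\mu_P=0$. No factor is zero, because $\delta(\alpha_j)>0$. Hence $\sum_P(1-\mu_P)=\infty$. By Theorem~\ref{T:general}(3), for large $j$ a general element of $S_{\alpha_j}\otimes\Fbar$ is singular somewhere on $\widehat Y$. By Lemma~\ref{L:qsm}(2), so is every element. This contradicts $\delta(\alpha_j)>0$ and proves (2).
\end{proof}

\section{Applications}\label{S:applications}

\subsection{First examples}
\begin{enumerate}[(1)]
\item Let $Y\subseteq\mathbb P^{n_1}\times\dots\times\mathbb P^{n_s}$ be smooth of pure dimension $m$. The density of forms of multidegree $(k_1,\dots,k_s)$ cutting $Y$ smoothly tends to $\zeta_Y(m+1)^{-1}$ as $\min_ik_i\to\infty$. No relation between the $k_i$ is needed.
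\item Let $X=Y$ be the weighted projective space with coordinates $x_1,\dots,x_u$ of weight $1$ and $w_1,\dots,w_v$ of weight $2$, where $u,v\ge2$. Its singular locus $\{x=0\}\cong\mathbb P^{v-1}$ has positive dimension, so \cite[Theorem~1.1]{Lindner} does not apply. The smooth locus contributes $\prod_{i=1}^u(1-q^{-i})$ to the Euler product. Modulo $(x_1,\dots,x_u)^2$, a form of even degree is $g(w)$, and one of odd degree is $\sum_ix_ig_i(w)$. So $\nu_P/\deg P$ equals $v$, respectively $u$, on the singular locus. In every characteristic, the limiting density is
$$\prod_{i=1}^u(1-q^{-i})\cdot
\begin{cases}
\prod_{i=1}^v(1-q^{-i})&\text{in even degree},\\
\prod_{i=u-v+1}^u(1-q^{-i})&\text{in odd degree, if }v\le u,\\
0&\text{in odd degree, if }v>u.
\end{cases}$$
\end{enumerate}

\subsection{Existence of quasismooth hypersurfaces}
For closed $Y$, the Euler product vanishes only for geometric reasons.

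\begin{corollary}
In the situation of Theorem~\ref{T:main}, let $Y$ be closed. There is a $k$ such that, for every Weil divisor $D$ with $D-kE$ nef, the following are equivalent:
\begin{enumerate}[\normalfont(1)]
\item $\prod_{P\in Y}(1-q^{-\nu_P(D)})>0$;
\item $Y\cap V(f)$ is quasismooth for some $f\in S_{[D]}$;
\item $Y\cap V(f)$ is quasismooth for some $f\in S_{[D]}\otimes\Fbar$.
\end{enumerate}
\end{corollary}
\begin{proof}
By the proof of Theorem~\ref{T:main}, the product depends only on the class of $D$ in the finite group $\Cl(X)/\Pic(X)$. So that theorem shows that (1) implies (2) for large $k$. Clearly (2) implies (3). Suppose that the product is zero. If $\nu_P(D)=0$ for some $P$, then all elements of $S_{[D]}$, and hence of $S_{[D]}\otimes\Fbar$, are singular at all points over $P$. Otherwise $\sum_Pq^{-\nu_P(D)}$ diverges, and (3) fails for large $k$ by Theorem~\ref{T:general}(3) and Lemma~\ref{L:qsm}(2).
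\end{proof}

\subsection{Beyond toric varieties}
For a smooth subscheme of any projective variety, Theorem~\ref{T:general}(2) gives the conclusion of Theorem~\ref{T:all}(1) on a translate of the nef cone. It can fail on the ample cone itself.

\begin{example}\label{E:abelian}
Let $C$ be an elliptic curve over $\F_q$ with a rational point $Q$ of prime order $\ell$. Put $B:=C\times C$ and $Y:=C\times\{Q\}$. Let $L_j$ be the sum of $\{0\}\times C$ and the graph of multiplication by $p\ell^j$. The automorphism $(x,y)\mapsto(x,y-p\ell^jx)$ carries $L_j$ to $\{0\}\times C+C\times\{0\}$. So $L_j$ is ample and $\dim H^0(B,L_j)=1$.

The scheme $Y\cap L_j$ is the disjoint union of one reduced point and the fiber of $[p\ell^j]$ over $Q$. This fiber is non-reduced at every point, since the isogeny is inseparable. Its geometric points have order divisible by $\ell^{j+1}$, so their degrees tend to infinity with $j$. For every $r$ and all large $j$, we therefore have $\delta_r(L_j)=1-q^{-1}$ and $\delta(L_j)=0$.
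\end{example}

\end{document}
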